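\documentclass{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm,esint}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\divv}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\step}[1]{\medskip\noindent\textbf{Step #1. }}

\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}

\title[Lipschitz bounds up to the boundary]{Lipschitz bounds up to the boundary for nonuniformly elliptic integral functionals: the sharp gap condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the exponents for which the Dirichlet problem for scalar autonomous integral functionals with $(p,q)$-growth has Lipschitz solutions. The integrand is assumed to satisfy a $\nabla_2$-condition and to have some polynomial modulus of convexity. If the domain $\Omega\subset\R^n$ and the boundary datum are of class $C^{1,\beta}$, then the minimizer is Lipschitz continuous up to the boundary provided
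$$q\leq(1+\beta)p\qquad\mbox{or}\qquad \frac1p-\frac1q\leq\frac{\beta}{n-1}.$$
For all other exponents we give a counterexample with locally constant boundary values. We need neither convexity of the domain, nor radial structure, nor an upper bound on the second derivatives of the integrand. In the plane, and for $C^{1,1}$ data, all exponents $1<p\leq q<\infty$ are admissible.
\end{abstract}

\section{Introduction}

We consider the Dirichlet problem for scalar integral functionals
\begin{equation}\label{eq:int}
w\mapsto\mathcal F(w;\Omega):=\int_\Omega F(\nabla w)\,dx,\qquad\Omega\subset\R^n,\quad n\geq2,
\end{equation}
with a convex integrand of $(p,q)$-growth. The interior theory, initiated by Marcellini \cite{Mar91}, gives local gradient bounds when $q/p$ is close to one. Classical solvability of the Dirichlet problem depends on a gradient bound \emph{up to the boundary}. We ask for which $p$ and $q$ such a bound holds for all regular domains and data, and we answer this question for the following class of integrands.

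\begin{assumption}\label{ass}
Let $1<p\leq q<\infty$, $0<\nu\leq\Lambda<\infty$, $N\geq2$ and $\kappa>1$. The function $F:\R^2\times\R^{n-2}\to[0,\infty)$ is of class $C^1$, and for all $z,w\in\R^n$
\begin{align}
&\nu|z|^p-\Lambda\leq F(z)\leq\Lambda(1+|z|^q),\label{ass:growth}\\
&(\partial F(z)-\partial F(w))\cdot(z-w)\geq\nu\biggl(\frac{|z-w|}{1+|z|+|w|}\biggr)^N,\label{ass:convex}\\
&\partial F(z)\cdot z\geq\kappa F(z)-\Lambda.\label{ass:nabla2}
\end{align}
\end{assumption}

Condition \eqref{ass:convex} is a weak quantitative form of strict convexity, and \eqref{ass:nabla2} is the $\nabla_2$-condition at infinity. The values of $N$ and $\kappa$ will have no influence on the admissible exponents. Typical examples are $\sum_i|z_i|^{p_i}$ with $p\leq p_i\leq q$, and $(1+|z|^2)^{p/2}+|Az|^q$ with an arbitrary matrix $A$. Much of the literature works with integrands $F\in C^1(\R^n)\cap C^2(\R^n\setminus\{0\})$ of \emph{controlled} $(p,q)$-growth. This means that \eqref{ass:growth} holds and that, for some $\mu\in[0,1]$ and all $z\neq0$,
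\begin{equation}\label{ass:controlled}
\nu(\mu^2+|z|^2)^{\frac{p-2}2}\,{\rm Id}\leq\partial^2F(z)\leq\Lambda\bigl((\mu^2+|z|^2)^{\frac{p-2}2}+(\mu^2+|z|^2)^{\frac{q-2}2}\bigr)\,{\rm Id}.
\end{equation}
The lower bound in \eqref{ass:controlled} implies \eqref{ass:convex} with $N=\max\{2,p\}$, after a change of $\nu$.

\begin{definition}\label{def:dirichlet}
Let $\Omega$ be a bounded Lipschitz domain and let $g:\R^n\to\R$ be locally Lipschitz. The minimizer with boundary datum $g$ is the unique $u\in g+W^{1,1}_0(\Omega)$ such that $\mathcal F(u;\Omega)\leq\mathcal F(w;\Omega)$ for all $w\in g+W^{1,1}_0(\Omega)$.
\end{definition}

Existence and uniqueness follow from superlinearity and strict convexity. Our main result is

\begin{theorem}\label{T:1}
Let $n\geq2$ and $\beta\in(0,1]$. Let $\Omega\subset\R^n$ be a bounded domain of class $C^{1,\beta}$ and let $g\in C^{1,\beta}(\R^n)$. Suppose that Assumption~\ref{ass} holds with
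\begin{equation}\label{eq:pq}
q\leq(1+\beta)p\qquad\mbox{or}\qquad\frac1p-\frac1q\leq\frac\beta{n-1}.
\end{equation}
Then the minimizer $u$ with boundary datum $g$ belongs to $W^{1,\infty}(\Omega)$. Its Lipschitz constant is bounded in terms of $n,p,q,\nu,\Lambda,N,\kappa,\beta,\Omega$ and $\|g\|_{C^{1,\beta}}$.
\end{theorem}

Suppose in addition that $F$, $\Omega$ and $g$ are smooth and that $\partial^2F>0$. Then the Euler--Lagrange equation is uniformly elliptic on the range of $\nabla u$, and \cite{GG84,GT} give $u\in C^\infty(\overline\Omega)$. Thus the Dirichlet problem is classically solvable whenever \eqref{eq:pq} holds with $\beta=1$.

Condition \eqref{eq:pq} cannot be relaxed, for any $n$, $p$ or $\beta$. We write $x=(x_1,x')\in\R\times\R^{n-1}$.

\begin{theorem}\label{T:2}
Let $n\geq2$, $\beta\in(0,1]$ and $1<p<q<\infty$ be such that \eqref{eq:pq} fails. Set
\begin{equation}\label{eq:example}
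F(z):=\frac1p(1+|z|^2)^{\frac p2}+\frac1q|z'|^q,\qquad\Omega:=\{1<|x_1|^{1+\beta}+|x'|^{1+\beta}<2\}.
\end{equation}
Let $u$ be the minimizer with boundary values $0$ on the inner and $M$ on the outer component of $\partial\Omega$. If $M$ is sufficiently large, then there is $c>0$ such that
$$
u(x)\geq c\,(x_1-1)^{\frac{q-(1+\beta)p}{(1+\beta)(q-p)}}\qquad\mbox{for almost every $x$ near $e_1$ with $x_1>1$.}
$$
In particular, $u\notin W^{1,\infty}(\Omega)$.
\end{theorem}

The integrand in \eqref{eq:example} satisfies Assumption~\ref{ass}. It also satisfies \eqref{ass:controlled} if $q\geq2$, which is automatic for $\beta=1$. In that case $\Omega$ is a spherical shell. For instance, the potential of a shell in $\R^4$ for the energy $\int\frac12|\nabla u|^2+\frac18|\nabla'u|^8$ fails to be Lipschitz once the voltage $M$ is large.

Let us compare these results with the literature. In the interior, and under \eqref{ass:controlled}, local minimizers are locally Lipschitz if
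\begin{equation}\label{eq:pqint}
\frac qp<1+\frac2{n-1}.
\end{equation}
This is due to Bella and Sch\"affner \cite{BS20,BS24} for $n\geq3$. The planar case $q<3p$ is due to Sch\"affner \cite{S24}, whose paper is the starting point of the present work. At the boundary, the classical barrier method of Serrin \cite{Ser69}, see also \cite[Section 14.1]{GT}, applies to general smooth domains and data if $|z||\partial^2F(z)|\lesssim\partial^2F(z)z\cdot z$ for large $z$. Under \eqref{ass:controlled} this gives the restriction $q\leq p+1$.

For smooth data, Theorem~\ref{T:1} replaces this restriction by $q\leq2p$ in every dimension, and it allows every $q$ if $p\geq n-1$. In particular there is no restriction in the plane. The second condition in \eqref{eq:pq} then reads $\frac1p-\frac1q\leq\frac1{n-1}$. This is the sharp condition for local boundedness of local minimizers, see Hirsch and Sch\"affner \cite{HS21} and the counterexamples in \cite{Gia87,Mar91}. It reappears here for a different reason, since minimizers with bounded data are always bounded.

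We do not know whether \eqref{ass:nabla2} can be dropped from Theorem~\ref{T:1} in the full range \eqref{eq:pq}. Without it, our method still extends the interior range \eqref{eq:pqint} up to the boundary.

\begin{theorem}\label{T:3}
Let $n\geq2$, let $\Omega\subset\R^n$ be a bounded domain of class $C^{1,1}$ and let $g\in C^{1,1}(\R^n)$. Suppose that $F\geq0$ has controlled $(p,q)$-growth with $1<p\leq q$ satisfying \eqref{eq:pqint}. Then the minimizer with boundary datum $g$ belongs to $W^{1,\infty}(\Omega)$.
\end{theorem}

\smallskip

We describe the strategy for Theorem~\ref{T:1}. By the Hilbert--Haar method, it is enough to bound the slope of $u$ at boundary points. Near such a point, the complement of $\Omega$ contains a paraboloid $\{x_1\leq-|x'|^{1+\beta}\}$. The natural neighbourhoods are therefore cylinders of height $\rho^{1+\beta}$ and radius $\rho$. If $u$ has amplitude $h$ in such a cylinder, we compare the least possible energy $(h/\rho^{1+\beta})^p$ of the normal slope with the largest possible energy $(h/\rho)^q$ of the tangential slope. They agree for $h=\rho^\alpha$, with common value $\rho^{-\gamma}$, where
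\begin{equation}\label{def:alpha}
k:=1+\beta,\qquad\alpha:=\frac{q-kp}{q-p},\qquad\gamma:=(k-\alpha)p=(1-\alpha)q=\frac{\beta pq}{q-p}.
\end{equation}
For $q>p$, condition \eqref{eq:pq} says that $\alpha\leq0$ or $\gamma\geq n-1$.

The proof has two parts. In Section~\ref{sec:small} we show that a Lipschitz bound follows if the amplitude is much smaller than $\rho^\alpha$ at a single scale. We use approximate barriers whose defect is small only on average, so that convexity can replace bounds on $\partial^2F$. Translation invariance turns the resulting integral estimates into pointwise ones. In Section~\ref{sec:force} we show that a good scale exists. Each dyadic scale with amplitude at least $\e\rho^\alpha$ exerts a force of order $\rho^{n-1-\gamma}$ on the boundary. These forces add up, and their sum is bounded by a dilation argument. This is a variational substitute for the Rellich--Pohozaev identity, or for Rice's $J$-integral \cite{Rice}. The same conservation law produces the counterexample in Section~\ref{sec:example}.

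\smallskip

We close with further related work. Comparison with translates and with affine functions goes back to Hilbert, Haar and Rad\'o, see \cite{Cel01,MT11,Sta63}. Dilations were used in this context by Clarke \cite{Cla05}. Under the bounded slope condition, which essentially requires a convex domain, no gap condition is needed \cite{Cel01,Sta63}. Convex domains are also treated in \cite{BDMS22,DP23,FGL05}. On general domains, global Lipschitz bounds are known for radial integrands \cite{BBM18,BMSV18}. Continuity at the boundary is studied in \cite{Bou10}, and global higher integrability in \cite{Koch}. For the particular integrand $\sum_i|z_i|^{p_i}$ with $p_i\geq2$ and smooth data, the condition $q\leq2p$ can also be obtained by evaluating the classical barrier exactly. Its interior regularity is the subject of \cite{BB20}. For linear growth, smooth data on nonconvex domains can produce unbounded gradients, see \cite{BBM18,DF26}. We are not aware of an earlier example of this kind with an autonomous scalar integrand of superlinear growth.

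\section{Preliminaries}

Inequalities between functions are understood almost everywhere, and $\sup$ denotes the essential supremum. We use the exponents \eqref{def:alpha} and the sets
$$
Z(\delta,\ell):=\{|x_1|<\delta,\ |x'|<\ell\},\qquad Z_\rho:=Z(\rho^k,\rho),\qquad P:=\{x_1\leq-|x'|^k\}.
$$
All integrands are strictly convex, superlinear and of class $C^1$.

Let $D$ be bounded and open. A function $W\in W^{1,1}(D)$ of finite energy is a \emph{minimizer in $D$} if $\mathcal F(W;D)\leq\mathcal F(W+\varphi;D)$ for all $\varphi\in W_0^{1,1}(D)$. It is a \emph{superminimizer} if this holds for all such $\varphi\geq0$. Affine functions are minimizers. We recall the comparison principle.

\begin{lemma}\label{L:comparison}
Let $u$ be a minimizer in $D_1$ and $W$ a superminimizer in $D_2$. Let $\varphi:=(u-W)_+$ in $D_1\cap D_2$ and $\varphi:=0$ elsewhere. If $\varphi\in W_0^{1,1}(D_1)\cap W_0^{1,1}(D_2)$, then $\varphi=0$.
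\end{lemma}

\begin{proof}
Compare $u$ with $u-\frac12\varphi$ and $W$ with $W+\frac12\varphi$. Adding the two inequalities gives
$$
\int_{\{\varphi>0\}}F(\nabla u)+F(\nabla W)-2F\bigl(\tfrac12(\nabla u+\nabla W)\bigr)\,dx\leq0.
$$
Hence $\nabla\varphi=0$ by strict convexity.
\end{proof}

We will only use minimality of $u$ through comparison, which motivates the following notion.

\begin{definition}\label{def:sub}
Let $B$ be a ball. A function $U\in L^\infty(B)$ is a subsolution in $B$ if the following holds. Let $D\subset B$ be open and let $W$ be a superminimizer in $D$. Suppose that, for every $\e>0$, we have $U\leq W+\e$ outside a compact subset of $D$. Then $U\leq W$ in $D$.

We denote by $\mathcal S(K)$ the set of subsolutions $U$ in $B_{10}$ with $0\leq U\leq K$ and $U=0$ in $P\cap B_{10}$.
\end{definition}

If $U$ is a subsolution, then so are $U(\cdot+y)$, $\eta^{-1}U(\eta\,\cdot)$ and $(U-c)_+$, in the corresponding balls.

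\begin{lemma}\label{L:glue}
Let $u$ be the minimizer in a Lipschitz domain $\Omega$ with boundary datum $g$. Let $B$ be a ball and let $\psi:\R^n\to\R$ be convex with $\psi\geq g$ on $\partial\Omega\cap B$. Set $U:=\max\{u,\psi\}$ in $B\cap\Omega$ and $U:=\psi$ in $B\setminus\Omega$. Then $U$ is a subsolution in $B$.
\end{lemma}

\begin{proof}
Comparison with constants shows that $u$ is bounded. Let $D$ and $W$ be as in Definition~\ref{def:sub}. Lemma~\ref{L:comparison}, applied to affine functions below $\psi$, yields $W\geq\psi$ in $D$.

Let $\e>0$, and let $\varphi:=(u-W-\e)_+$ in $D\cap\Omega$ and $\varphi:=0$ elsewhere. This function has compact support in $D$. Extend $u$ by $g$ outside $\Omega$. Near each point of $\partial\Omega\cap D$ we have $g<\psi+\e\leq W+\e$, so that $\varphi=(u-W-\e)_+$ on both sides of $\partial\Omega$. Hence $\varphi\in W^{1,1}(\R^n)$. Since $\varphi$ vanishes outside $\Omega$, it belongs to $W^{1,1}_0(\Omega)$, and Lemma~\ref{L:comparison} gives $\varphi=0$.
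\end{proof}

Subtracting an affine function from $u$ and rotating the coordinates changes the integrand. The next lemma lists the properties that we need afterwards.

\begin{lemma}\label{L:normal}
Let $F$ satisfy Assumption~\ref{ass}, let $|\xi|\leq M$ and let $O$ be an orthogonal matrix. Set
\begin{equation}\label{def:tildeF}
\tilde F(z):=F(\xi+Oz)-F(\xi)-\partial F(\xi)\cdot Oz,\qquad f(t):=\tilde F(te_1).
\end{equation}
There are $C_0,t_0\geq1$ and $T\geq8$, depending only on $M$ and the constants in Assumption~\ref{ass}, such that for all $z\in\R^n$, $t\geq t_0$ and $\tau\in(0,1]$
\begin{align}
&\tilde F(z)\geq0=\tilde F(0),\qquad C_0^{-1}|z|^p-C_0\leq\tilde F(z)\leq C_0(1+|z|^q),\label{N1}\\
&C_0^{-1}t^p\leq tf'(t)\leq C_0t^q,\qquad f'((1+\tau)t)-f'(t)\geq\frac{\tau^N}{C_0t},\label{N2}\\
&f'(Tt)\geq2f'(t).\label{N3}
\end{align}
\end{lemma}

\begin{proof}
Convexity and \eqref{ass:growth} bound $|\partial F(\xi)|$ and give \eqref{N1}. The first part of \eqref{N2} follows from $f(t)\leq tf'(t)\leq f(2t)$, and the second part follows from \eqref{ass:convex}.

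Let $\kappa':=\frac12(1+\kappa)$. By \eqref{ass:nabla2} we have $F(sz)\geq s^{\kappa'}F(z)$ for $s\geq1$ and large $|z|$. By convexity,
$$
2F(\tfrac12z)-F(-\xi)\leq F(\xi+z)\leq\tfrac12F(2z)+\tfrac12F(2\xi).
$$
Since $F$ is superlinear, this gives $F(\frac12te)\leq f(t)\leq F(2te)$ for large $t$, where $e:=Oe_1$. For $T\geq8$ we obtain
$$
f'(Tt)\geq\frac{F(\frac12Tte)}{Tt}\geq\frac{(T/8)^{\kappa'}}T\,\frac{F(4te)}t\geq\frac{(T/8)^{\kappa'}}T\,f'(t).
$$
Since $\kappa'>1$, \eqref{N3} holds for large $T$.
\end{proof}

For the rest of this section and in Sections~\ref{sec:small} and~\ref{sec:force}, we write $F$ for $\tilde F$. The \emph{data} are $n,p,q,\beta,N,C_0,t_0,T$, and $\lesssim$ means $\leq$ up to a factor depending only on the data. For $t>0$ we define
$$
\mathcal D_t(z):=F(z)-F(te_1)-\partial F(te_1)\cdot(z-te_1).
$$
This function is convex and nonnegative, and it vanishes at $te_1$. Computing $\mathcal D_t(z)+\mathcal D_t(-z)$, we find
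\begin{equation}\label{est:D}
0\leq\mathcal D_t(z)\leq F(z)+F(-z)+2tf'(t).
\end{equation}

\section{Lipschitz estimate for subsolutions of small amplitude}\label{sec:small}

\begin{proposition}\label{P:1}
Suppose that \eqref{N1}--\eqref{N3} hold with $q\geq kp$. There are $\e_0,\rho_0\in(0,1)$, depending only on the data, with the following property. Let $K>0$, $U\in\mathcal S(K)$ and $0<\rho\leq\rho_0$. If $U\leq\e_0\rho^\alpha$ in $Z_\rho$, then
$$
U(x)\leq L|x|\qquad\mbox{in $B_{\rho^k/8}$},
$$
where $L$ depends only on the data and on $\rho$.
\end{proposition}

The proof iterates the following lemma. It improves the constant term in an affine upper bound at the price of a larger slope.

\begin{lemma}\label{L:improve}
Let $0<4\theta\leq\tau\leq\frac12$, $\ell>0$, $\delta:=\ell^k/\theta$ and $L\geq t_0$ satisfy $Z(2\delta,2\ell)\subset B_{10}$ and
\begin{equation}\label{eq:flat}
L^{1-\frac pq}\,\ell^\beta\leq\theta^2.
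\end{equation}
Let $\bar L>(1+\tau)L$ be such that
$$
\omega:=\frac{f'(\bar L)}{f'(\bar L)-f'((1+\tau)L)}\leq\frac1\theta.
$$
If $U\in\mathcal S(K)$ satisfies $U\leq L((x_1)_++\tau\delta)$ in $Z(2\delta,2\ell)$, then
$$
U\leq\bar L\bigl((x_1)_++C\sqrt{\theta\omega}\,\delta\bigr)\qquad\mbox{in $Z(\tfrac12\delta,\tfrac14\ell)$},
$$
where $C$ depends only on the data.
\end{lemma}

\begin{proof}
Let $D:=\{0<x_1<2\delta,\ |x'|<\ell\}$.

\step1 An approximate barrier. Let $s:[0,2\delta]\to\R$ be the affine function with $s(0)=f'(\bar L)$ and $s(2\delta)=f'((1+\tau)L)$. Define $\phi$ by $\phi(0)=0$ and $f'(\phi')=s$, so that $(1+\tau)L\leq\phi'\leq\bar L$. Set
$$
v(x):=(1-\theta)\phi(x_1)+\theta\psi(x'),\qquad\psi(x'):=\frac{2\tau L\delta}{\theta\ell}\bigl(|x'|-\tfrac12\ell\bigr)_+.
$$
Since $(1-\theta)(1+\tau)\geq1+\frac\tau2$, we have
\begin{equation}\label{eq:vboundary}
v\geq L(x_1+\tau\delta)\qquad\mbox{on $\partial D\cap(\{x_1=2\delta\}\cup\{|x'|=\ell\})$.}
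\end{equation}
Let $W$ minimize $\mathcal F(\cdot\,;D)$ among all $W\in v+W^{1,1}_0(D)$ with $W\geq v$. Then $W$ is a superminimizer in $D$. We claim that
\begin{equation}\label{est:L1}
\fint_D(W-v)\,dx\lesssim\theta\omega\bar L\delta.
\end{equation}

By \eqref{eq:flat} we have $|\nabla\psi|\leq L\ell^\beta\theta^{-2}\leq L^{p/q}$. Hence $F(\pm\nabla\psi)\lesssim L^p\lesssim\bar Lf'(\bar L)$. Write $\mathcal D:=\mathcal D_{\phi'(x_1)}$. Since $\nabla v=(1-\theta)\phi'e_1+\theta\nabla\psi$, convexity and \eqref{est:D} give
$$
\mathcal D(\nabla v)\leq\theta\,\mathcal D(\nabla\psi)\lesssim\theta\bar Lf'(\bar L).
$$
The field $\sigma:=\partial F(\phi'(x_1)e_1)$ is bounded and depends only on $x_1$. Therefore $\divv\sigma=s'=-f'(\bar L)/(2\delta\omega)$ in the sense of distributions. We obtain
\begin{align*}
0\geq\fint_DF(\nabla W)-F(\nabla v)\,dx&=\fint_D\mathcal D(\nabla W)-\mathcal D(\nabla v)+\sigma\cdot\nabla(W-v)\,dx\\
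&\geq-C\theta\bar Lf'(\bar L)+\frac{f'(\bar L)}{2\delta\omega}\fint_D(W-v)\,dx,
\end{align*}
which is \eqref{est:L1}.

\step2 Averaging over translations. Put $a:=(2\ell)^k\leq4\theta\delta\leq\frac12\delta$ and $\eta:=\sqrt{\theta\omega}\in[\theta,1]$. Let
$$
Y:=\{a<y_1<a+\eta\delta,\ |y'|<\tfrac14\ell\}.
$$
For $y\in Y$ we have $D-y\subset Z(2\delta,2\ell)$, and so $U(x-y)\leq L(x_1+\tau\delta)$ in $D$. Moreover, $U(x-y)=0$ at the points of $D$ with $x_1<y_1-a$. By \eqref{eq:vboundary}, $W\geq v\geq0$ and Definition~\ref{def:sub}, it follows that $U(\cdot-y)\leq W$ in $D$.

Now consider $x\in Z(\frac12\delta,\frac14\ell)$. If $x_1\leq-a$, then $U(x)=0$. Otherwise $x+Y\subset D$, and $\psi$ vanishes on $x+Y$. By Fubini's theorem, for almost every such $x$,
$$
U(x)\leq\fint_{x+Y}W\leq\bar L(x_1+a+\eta\delta)+\frac{|D|}{|Y|}\fint_D(W-v).
$$
Since $a\leq4\eta\delta$ and $|D|/|Y|\lesssim\eta^{-1}$, the assertion follows from \eqref{est:L1}.
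\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:1}]
\step1 Parameters. Let $\theta_0\in(0,\frac12)$ be small, to be fixed in terms of the data. Set $\ell_0:=(\theta_0/2)^{1/k}\rho\leq\frac12\rho$ and
$$
\theta_{j+1}:=\theta_j^{1+\frac\beta{32}},\qquad\ell_{j+1}:=\theta_j^{\frac18}\ell_j,\qquad\delta_j:=\frac{\ell_j^k}{\theta_j},\qquad\tau_j:=\theta_j^{\frac1{16N}}.
$$
Then $\delta_0=\frac12\rho^k$, and
\begin{equation}\label{eq:ratios}
\theta_j^{\frac14}\leq\frac{\delta_{j+1}}{\delta_j}\leq\theta_j^{\frac18},\qquad\tau_{j+1}\geq\theta_j^{\frac1{16}}.
\end{equation}
For small $\theta_0$ we also have $4\theta_j\leq\tau_j\leq\frac12$.

Define $L_0$ by $L_0^{1-p/q}\ell_0^\beta=\theta_0^2$. By \eqref{def:alpha}, $L_0=c_0\rho^{\alpha-k}$ with $c_0$ independent of $\rho$. We choose $\e_0\leq\frac12c_0\tau_0$, and we choose $\rho_0$ so small that $L_0\geq t_0$. Finally, set
$$
L_{j+1}:=\begin{cases}2TL_j&\mbox{if }L_j^q>\theta_j^{-1/16},\\(1+\tau_j)^2L_j&\mbox{otherwise.}\end{cases}
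$$
We have $L_j\leq(2T)^jL_0$, while $\theta_j$ decays doubly exponentially. Hence the first case occurs only for a number of indices that is bounded in terms of the data and $\rho$. Since $\sum_j\tau_j<\infty$, we get $L_j\leq L_\infty$, with $L_\infty$ depending only on the data and $\rho$.

\step2 Iteration. We claim that for all $j\geq0$
\begin{equation}\label{eq:induction}
L_j^{1-\frac pq}\ell_j^\beta\leq\theta_j^2\qquad\mbox{and}\qquad U\leq L_j((x_1)_++\tau_j\delta_j)\quad\mbox{in $Z(2\delta_j,2\ell_j)$.}
\end{equation}
For $j=0$ this holds because $Z(2\delta_0,2\ell_0)\subset Z_\rho$ and $\e_0\rho^\alpha\leq L_0\tau_0\delta_0$. Assume \eqref{eq:induction} for some $j$. If $2T\theta_0^{\beta/16}\leq1$, then
$$
L_{j+1}^{1-\frac pq}\ell_{j+1}^\beta\leq2T\theta_j^{2+\frac\beta8}\leq\theta_{j+1}^2.
$$
We apply Lemma~\ref{L:improve} with $L=L_j$ and $\bar L=L_{j+1}$. In the first case of the definition of $L_{j+1}$, \eqref{N3} gives $\omega\leq2$. In the second case, \eqref{N2} gives $\omega\lesssim L_j^q\tau_j^{-N}\leq\theta_j^{-1/8}$. In both cases $\sqrt{\theta_j\omega}\lesssim\theta_j^{7/16}$. On the other hand, $\tau_{j+1}\delta_{j+1}\geq\theta_j^{5/16}\delta_j$ by \eqref{eq:ratios}. Thus, for small $\theta_0$, the lemma applies and yields
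\begin{equation}\label{eq:induction2}
U\leq L_{j+1}((x_1)_++\tau_{j+1}\delta_{j+1})\qquad\mbox{in $Z(\tfrac12\delta_j,\tfrac14\ell_j)$.}
\end{equation}
For small $\theta_0$ this cylinder contains $Z(2\delta_{j+1},2\ell_{j+1})$, which proves \eqref{eq:induction} for $j+1$.

\step3 Conclusion. By \eqref{eq:induction} we have $\delta_j/\ell_j=\ell_j^\beta/\theta_j\leq1$. Hence the cylinder in \eqref{eq:induction2} contains $B_{\delta_j/4}$. It follows that $U\leq5L_\infty|x|$ for $\frac14\delta_{j+1}\leq|x|<\frac14\delta_j$. Since $\delta_j\to0$, the proof is complete.
\end{proof}

\section{Existence of a scale with small amplitude}\label{sec:force}

In this section we prove

\begin{proposition}\label{P:2}
Suppose that \eqref{N1}--\eqref{N3} hold with $q>kp$ and $\gamma\geq n-1$. Let $U\in\mathcal S(K)$ and $\e>0$. Then the number of radii $\rho\in\{2^{-j}:j\in\mathbb N\}$ with
\begin{equation}\label{eq:bad}
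\sup_{Z_\rho}U>\e\rho^\alpha
\end{equation}
is bounded by a constant depending only on the data, $K$ and $\e$.
\end{proposition}

We first construct a potential $W$ which controls all elements of $\mathcal S(K)$. Set
$$
A:=\{-1\leq x_1\leq-2|x'|^k\},\qquad Z^*_\rho:=\{9\rho^k<x_1<10\rho^k,\ |x'|<\rho\}.
$$
The set $A$ is a convex body contained in $B_2$. We abbreviate $\mathcal F(\cdot):=\mathcal F(\cdot\,;\R^n)$.

\begin{lemma}\label{L:potential}
Suppose that \eqref{N1} holds and let $K>0$. There are $W\in W^{1,1}_{\rm loc}(\R^n)$ and constants $C,\eta_0>0$, depending only on $n,q,C_0$ and $K$, such that $0\leq W\leq K$, $W=0$ in $A$, $\mathcal F(W)\leq C$, and the following holds for all $\eta\in(0,\eta_0]$.
\begin{enumerate}
\item[(i)] If $U\in\mathcal S(K)$ and $\rho\leq\frac1{16}$, then $W\geq\sup_{Z_\rho}U$ in $Z_\rho^*$.
\item[(ii)] If $\tilde W\in W^{1,1}_{\rm loc}(\R^n)$ satisfies $W\leq\tilde W\leq K$, and $\tilde W=0$ in $\{x\in A:\dist(x,\partial A)\geq\eta\}$, then $\mathcal F(\tilde W)\geq\mathcal F(W)-C\eta$.
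\item[(iii)] $\displaystyle\int_{\{\dist(\cdot,A)<\eta\}}F(\nabla W)-2F(\tfrac12\nabla W)\,dx\leq C\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\phi:=\min\{K,(K+1)\dist(\cdot,A)-1\}$, and let $W$ minimize $\mathcal F$ in the convex set
$$
\mathcal A:=\{V\in W^{1,1}_{\rm loc}(\R^n):\ \phi_+\leq V\leq K,\ V=0\mbox{ in }A\}.
$$
All elements of $\mathcal A$ equal $K$ outside $B_3$, and $\phi_+\in\mathcal A$. Hence $W$ exists and $\mathcal F(W)\leq C$. Truncation at height $K$ does not increase the energy, so $W$ is a superminimizer in $D:=B_4\setminus A$.

\step1 Proof of (i). Let $|y|\leq1$ and $y_1<-2|y'|^k$. Since $|x'+y'|^k\leq2|x'|^k+2|y'|^k$, the set $A+y$ lies in the interior of $P$. Thus $U(\cdot+y)$ vanishes near $A$, while $W=K$ near $\partial B_4$. By Definition~\ref{def:sub}, $U(\cdot+y)\leq W$ in $D$. If $x\in Z_\rho$ and $x^*\in Z^*_\rho$, then $y=x-x^*$ is admissible, because $y_1<-8\rho^k\leq-2(2\rho)^k$. So $U(x)\leq W(x^*)$ for almost every such pair, which proves (i).

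\step2 Proof of (ii) and (iii). Let $x_*:=-\frac12e_1$, so that $B_{1/8}(x_*)\subset A$. Put $t:=8\eta$ and $\Phi(x):=(1-t)x+tx_*$. By convexity of $A$,
\begin{equation}\label{eq:shrink}
B_\eta(\Phi(x))\subset A\qquad\mbox{for all $x\in A$.}
\end{equation}
For $W\leq\tilde W\leq K$ let $\hat W:=(1-t)^{-1}\tilde W\circ\Phi$. Then $\mathcal F(\hat W)=(1-t)^{-n}\mathcal F(\tilde W)$. The function $\phi$ is Lipschitz and constant outside $B_3$. Hence $\hat W\geq\phi\circ\Phi\geq\phi-\frac12s$ with $s=C\eta$, and $s\leq1$ if $\eta_0$ is small. Define
$$
V:=\min\bigl\{K,\ (1-s)\hat W+s(\phi+\tfrac12)_+\bigr\}.
$$
Then $\phi_+\leq V\leq K$, and convexity gives
\begin{equation}\label{est:V}
\mathcal F(V)\leq(1-t)^{-n}\mathcal F(\tilde W)+C\eta.
\end{equation}

In the situation of (ii), $V=0$ in $A$ by \eqref{eq:shrink}. So $V\in\mathcal A$, and (ii) follows from $\mathcal F(W)\leq\mathcal F(V)$ and \eqref{est:V}.

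For (iii) take $\tilde W=W$. By \eqref{eq:shrink}, and for small $\eta_0$, the function $V$ vanishes in $\{\dist(\cdot,A)<\eta\}$. Since $\frac12(W+V)\in\mathcal A$, we have
$$
\int_{\R^n}F(\nabla W)+F(\nabla V)-2F\bigl(\tfrac12(\nabla W+\nabla V)\bigr)\,dx\leq\mathcal F(V)-\mathcal F(W)\leq C\eta.
$$
The integrand is nonnegative, and restricting the integral to $\{\dist(\cdot,A)<\eta\}$ gives (iii).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:2}]
We may assume that $\e$ is small in terms of the data, and it suffices to count the radii below some $\rho_1$ depending on the data and $\e$. Let $W$ be as in Lemma~\ref{L:potential}. For each radius with \eqref{eq:bad} we will lower the energy of $W$ by a definite amount, by pushing the zero set inward by a distance $\eta$.

\step1 Notation. Fix a dyadic $\rho\leq\rho_1$ satisfying \eqref{eq:bad}. Put $h:=\e\rho^\alpha\leq K$, $\delta:=\rho^k$, $\Gamma(x'):=-2|x'|^k$ and
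$$
S:=\{\tfrac12\rho<|x'|<\rho\}\subset\R^{n-1},\qquad R:=\{x'\in S,\ \Gamma(x')<x_1<10\delta\}.
$$
Then $|R|\leq12\delta|S|$. Let $\chi(x'):=(1-|4|x'|/\rho-3|)_+$. This function vanishes outside $S$ and satisfies $|\nabla\chi|\leq4/\rho$. Its integral $m:=\int\chi\,dx'$ is a dimensional multiple of $|S|$. Choose $c_1=c_1(n)\leq1$ with $72c_1|S|\leq m$, and set
$$
L:=\frac{c_1h}\delta,\qquad L':=\frac L{2T^3},\qquad s:=f'(L).
$$
By \eqref{def:alpha} we have $(h/\rho)^q=\e^q\rho^{-\gamma}$ and $L^p=c_1^p\e^p\rho^{-\gamma}$. Recall that $q>p$. By \eqref{N1} and \eqref{N2} we can choose first $\e$ and then $\rho_1$ so small that $2L'\geq t_0$ and
\begin{equation}\label{est:tangential}
L's\gtrsim\e^p\rho^{-\gamma},\qquad\sup_{|\zeta|\leq16h/\rho}F(\zeta)\leq\tfrac14L's.
\end{equation}

\step2 Gain of energy outside $A$. Let $\varphi:=(h\chi-W)_+$ in $R$. By Lemma~\ref{L:potential}(i), $\varphi$ vanishes near the top of $R$. Its trace is $0$ on the lateral boundary and $h\chi$ on the graph of $\Gamma$. Since $\chi\nabla\Gamma$ is odd, the divergence theorem gives
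$$
\int_R\nabla\varphi\,dx=\int_Sh\chi\,(-1,\nabla\Gamma)\,dx'=-hm\,e_1.
$$
On $\{\varphi>0\}$ we have $\nabla(W+\varphi)=h\nabla\chi$. Hence, by \eqref{est:D} and \eqref{est:tangential},
\begin{align*}
F(\nabla W)-F(\nabla W+\nabla\varphi)&=\mathcal D_L(\nabla W)-\mathcal D_L(h\nabla\chi)-\partial F(Le_1)\cdot\nabla\varphi\\
&\geq-3Ls-\partial F(Le_1)\cdot\nabla\varphi.
\end{align*}
The resulting inequality is trivial on $\{\varphi=0\}$. Integrating over $R$, we find
$$
\int_RF(\nabla W)-F(\nabla W+\nabla\varphi)\,dx\geq shm-36\delta|S|Ls\geq\tfrac12shm.
$$
Let $0<\eta\leq\delta$ and $\vartheta:=\eta L'/h\leq1$. By convexity,
\begin{equation}\label{est:gain}
\int_RF(\nabla W)-F(\nabla W+\vartheta\nabla\varphi)\,dx\geq\tfrac12\eta L'sm.
\end{equation}

\step3 Cost of the extension into $A$. Define
$$
\tilde W:=W+\vartheta\varphi\quad\mbox{in $R$},\qquad\tilde W:=L'\bigl(x_1-\Gamma(x')+\eta\chi(x')\bigr)_+\quad\mbox{in $A\cap\{x'\in S\}$},
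$$
and $\tilde W:=W$ elsewhere. The traces on the graph of $\Gamma$ agree, because $\vartheta h=\eta L'$. Thus $\tilde W\in W^{1,1}_{\rm loc}(\R^n)$ and $W\leq\tilde W\leq K$.

The set $A\cap\{\tilde W>0\}$ has measure $\eta m$, and its points have distance less than $\eta$ from $\partial A$. On this set $\nabla\tilde W=L'e_1+\zeta$ with $|\zeta|\leq8L'\rho^\beta\leq8h/\rho$. By \eqref{N3} we have $f'(2L')\leq\frac18s$. Together with \eqref{est:tangential}, this gives on the same set
$$
F(\nabla\tilde W)\leq\tfrac12f(2L')+\tfrac12F(2\zeta)\leq L'f'(2L')+\tfrac18L's\leq\tfrac14L's.
$$
Combining this with \eqref{est:gain}, we obtain
\begin{equation}\label{est:netgain}
\mathcal F(W)-\mathcal F(\tilde W)\geq\tfrac14\eta L'sm\gtrsim\eta\,\e^p\rho^{n-1-\gamma}.
\end{equation}

\step4 Conclusion. Let $J$ be a finite set of dyadic radii $\rho\leq\rho_1$ satisfying \eqref{eq:bad}, and let $\eta\leq\min\{\eta_0,\min_{\rho\in J}\rho^k\}$. The annuli $S$ belonging to different radii are disjoint. We can therefore perform all modifications simultaneously, with the same $\eta$, and the gains \eqref{est:netgain} add up. Lemma~\ref{L:potential}(ii) yields
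$$
\e^p\sum_{\rho\in J}\rho^{n-1-\gamma}\leq C.
$$
Since $\gamma\geq n-1$, this bounds the cardinality of $J$.
\end{proof}

\section{Proof of Theorems~\ref{T:1} and~\ref{T:3}}

\begin{proof}[Proof of Theorem~\ref{T:1}]
If $q<kp$, we replace $q$ by $kp$. So we may assume that either $q=kp$, or $q>kp$ and $\gamma\geq n-1$. All constants below depend only on the quantities listed in the theorem. In particular, they are independent of the boundary point.

\step1 Reduction to the class $\mathcal S(K)$. Fix $x_0\in\partial\Omega$. After a rigid motion, $x_0=0$ and $e_1$ is the inner normal. Let $\ell$ be the first-order Taylor polynomial of $g$ at $0$. Then $u-\ell$ is the minimizer with datum $g-\ell$ for an integrand of the form \eqref{def:tildeF}. There are $M\geq1$ and $r_0>0$, with $Mr_0^\beta\leq1$, such that $|g-\ell|\leq M|x|^k$ in $B_{r_0}$ and
$$
\Omega\cap B_{r_0}\subset\{x_1>-M|x'|^k\},\qquad\partial\Omega\cap B_{r_0}\subset\{|x_1|\leq M|x'|^k\}.
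$$
On $\partial\Omega\cap B_{r_0}$ we have $|x|\leq2|x'|$, and hence
$$
g-\ell\leq4M|x'|^k\leq\psi:=(x_1+5M|x'|^k)_+.
$$
The function $\psi$ is convex. Lemma~\ref{L:glue} provides a bounded subsolution $U_0\geq0$ in $B_{r_0}$ which dominates $u-\ell$ in $\Omega\cap B_{r_0}$ and vanishes where $\psi$ does. Choose $\eta>0$ with $10\eta\leq r_0$ and $5M\eta^\beta\leq1$. Then $U:=\eta^{-1}U_0(\eta\,\cdot)$ belongs to $\mathcal S(K)$ for a controlled $K$.

\step2 We claim that there are controlled constants $L,r>0$ such that
\begin{equation}\label{est:U}
U(x)\leq L|x|\qquad\mbox{in $B_r$.}
\end{equation}
Let $\e_0$ and $\rho_0$ be as in Proposition~\ref{P:1}.

Suppose that $q>kp$. Proposition~\ref{P:2} gives a dyadic $\rho\leq\rho_0$, bounded below by a controlled constant, with $U\leq\e_0\rho^\alpha$ in $Z_\rho$. Then \eqref{est:U} follows from Proposition~\ref{P:1}.

Suppose that $q=kp$, so that $\alpha=0$. Assume that $U\leq K'$ in $Z_\rho$ for some $\rho\leq\rho_0$ and $K'>\e_0$. Proposition~\ref{P:1} applies to $(U-K'+\e_0)_+$. It shows that $U\leq K'-\frac12\e_0$ in $Z_{\rho'}$, where $\rho'\in(0,\rho)$ depends only on the data and $\rho$. Starting from $K'=K$, we reach $U\leq\e_0$ in a cylinder of controlled size after at most $\lceil2K/\e_0\rceil$ steps. Again \eqref{est:U} follows from Proposition~\ref{P:1}.

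\step3 Conclusion. We apply Steps~1 and~2 also to $-u$, with the integrand $F(-z)$. Since $u$ is bounded, there is a controlled $L$ such that, for every $x_0\in\partial\Omega$,
\begin{equation}\label{est:slope}
|u(x)-g(x_0)|\leq L|x-x_0|\qquad\mbox{for almost every $x\in\Omega$.}
\end{equation}
Using a countable dense set of points $x_0$, we may take the exceptional set independent of $x_0$.

The rest is the Hilbert--Haar argument. Let $y\neq0$ and $D:=\Omega\cap(\Omega-y)$. If $x\in D$ and $\dist(x,\partial D)<|y|$, then $x$ and $x+y$ lie within distance $2|y|$ of a common point of $\partial\Omega$. By \eqref{est:slope}, the function $(u(\cdot+y)-u-4L|y|)_+$ has compact support in $D$. It vanishes by Lemma~\ref{L:comparison}. Hence $\|\nabla u\|_{L^\infty(\Omega)}\leq4L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:3}]
Here $k=2$. Steps~1 and~3 above use only strict convexity and \eqref{ass:growth}, so it suffices to prove \eqref{est:U}. The integrand \eqref{def:tildeF}, again denoted by $F$, satisfies \eqref{N1} and
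$$
|z|^{p-2}\,{\rm Id}\lesssim\partial^2F(z)\lesssim|z|^{q-2}\,{\rm Id}\qquad\mbox{for large $|z|$.}
$$
In particular, $|z|^p\lesssim1+F(z)-2F(\frac12z)$ for all $z$. In this proof, constants may also depend on $K$.

For small $\rho$ let $R:=\{|x'|<\rho,\ -2|x'|^2<x_1<10\rho^2\}$. Lemma~\ref{L:potential}(iii) gives $\int_R|\nabla W|^p\lesssim\rho^2$. We integrate along the lines in direction $e_1$ and use Lemma~\ref{L:potential}(i). This yields
$$
\rho^{n-1}\sup_{Z_\rho}U\lesssim\int_R|\nabla W|\,dx\lesssim\rho^{(n+1)(1-\frac1p)+\frac2p}.
$$
Hence $\sup_{Z_\rho}U\leq L\rho^2$ with $L:=C\rho^{-(n-1)/p}$.

We can now use a classical barrier. In $D:=\{|x'|<\rho,\ -2|x'|^2<x_1<\rho^2\}$ let
$$
v:=L\Bigl(2t-\frac{t^2}{6\rho^2}\Bigr),\qquad t:=x_1+2|x'|^2\in(0,3\rho^2).
$$
Then $Lt\leq v\leq2Lt$ and $L\leq|\nabla v|\leq4L$. Moreover,
$$
\divv\partial F(\nabla v)\leq-cL^{p-1}\rho^{-2}+CL^{q-1}.
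$$
By \eqref{eq:pqint}, $\rho^2L^{q-p}\to0$ as $\rho\to0$. Hence $v$ is a superminimizer in $D$ for a small controlled $\rho$.

For small $\e>0$, the function $U(\cdot-\e e_1)$ is at most $L\rho^2$ in $D$. It vanishes near all points of $\partial D$ with $t<\rho^2$. Therefore $U(\cdot-\e e_1)\leq v$ in $D$. Letting $\e\to0$, we obtain $U\leq4L|x|$ in $B_{\rho^2}$.
\end{proof}

\section{Proof of Theorem~\ref{T:2}}\label{sec:example}

\begin{proof}[Proof of Theorem~\ref{T:2}]
The failure of \eqref{eq:pq} means that $0<\alpha<1$ and $\gamma<n-1$. We write $r:=|x'|$ and $p':=p/(p-1)$. For functions $v(x_1,r)$ with partial derivatives $v_1,v_r>0$, the Euler--Lagrange operator of $\frac1p|z_1|^p+\frac1q|z'|^q$ is
$$
\mathcal L_0v:=(v_1^{p-1})_1+(v_r^{q-1})_r+\frac{n-2}r\,v_r^{q-1}.
$$
We first construct a self-similar strict subsolution for $\mathcal L_0$ which vanishes on a paraboloid. Then we show that it is a subsolution for $F$ near the tip.

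\step1 Reduction to a first-order equation. Let
$$
v=r^\alpha G(\xi),\qquad\xi:=x_1/r^k,\qquad m:=\alpha G-k\xi G'.
$$
Then $v_1=r^{\alpha-k}G'$ and $v_r=r^{\alpha-1}m$. If $G'>0$ and $m>0$, then \eqref{def:alpha} gives
$$
r^{\gamma+\alpha}\mathcal L_0v=((G')^{p-1})'+(n-1-\gamma-\alpha)m^{q-1}-k\xi(m^{q-1})'.
$$
Consider the quantity
$$
I:=\frac1{p'}(G')^p-\frac1qm^q-k\xi G'm^{q-1},
$$
which measures the flux of the energy-momentum tensor through the level sets of $\xi$. Using $m'+(k\xi G')'=\alpha G'$, we find $I'=G'\bigl[((G')^{p-1})'-\alpha m^{q-1}-k\xi(m^{q-1})'\bigr]$. Hence
\begin{equation}\label{eq:L0}
r^{\gamma+\alpha}\mathcal L_0v=\frac{I'}{G'}+(n-1-\gamma)m^{q-1}.
\end{equation}

Let $\psi:\R\to[0,1]$ be smooth, with $\psi=1$ on $(-\infty,\frac12]$ and $\psi=0$ on $[1,\infty)$. For small $\e>0$ we solve
\begin{equation}\label{eq:ODE}
I=\e\psi(G),\qquad G(0)=1.
\end{equation}
Regard $I$ as a function of $(\xi,G,t)$, with $t=G'$. Where $t>0$ and $m>0$,
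$$
\partial_tI=(p-1)t^{p-1}+(q-1)k^2\xi^2tm^{q-2}>0,
$$
and $I\to-\frac1q(\alpha G)^q$ as $t\to0$. If $\xi>0$, then $I$ has a positive limit as $t\uparrow\alpha G/(k\xi)$. If $\xi\leq0$, then $I\to\infty$ as $t\to\infty$. Consequently, \eqref{eq:ODE} determines $G'$ as a smooth function of $(\xi,G)$, with $G'>0$ and $m>0$. This holds near every point with $\xi\geq0$, $G\geq1$, and near every point with $\xi<0$, $0\leq G\leq1$.

Since $G'<\alpha G/(k\xi)$ for $\xi>0$, the solution exists for all $\xi\geq0$. In the backward direction it reaches $0$ at a finite $\xi_0<0$. Indeed, otherwise $G\to G_\infty\geq0$ as $\xi\to-\infty$, and $\xi G'\to0$ along a sequence. In the limit, \eqref{eq:ODE} gives $-\frac1q(\alpha G_\infty)^q=\e\psi(G_\infty)$, which is impossible.

We have $I'/G'=\e\psi'(G)$. This vanishes unless $\frac12\leq G\leq1$, and in that case $\xi\leq0$ and $m\geq\frac\alpha2$. For small $\e$, \eqref{eq:L0} therefore gives
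\begin{equation}\label{est:strict}
\mathcal L_0v\geq\frac{n-1-\gamma}2\,\frac{v_r^{q-1}}r\qquad\mbox{in $\{r>0,\ \xi>\xi_0\}$.}
\end{equation}
We extend $v$ by zero to $\{x_1\leq\xi_0r^k\}$.

\step2 Behaviour near the axis. For $\xi>0$ we have $I=0$, that is,
\begin{equation}\label{eq:firstintegral}
\frac1{p'}(G')^p=m^{q-1}\Bigl(\frac mq+k\xi G'\Bigr).
\end{equation}
The last factor is at least $\alpha G/q$. Together with $G'<\alpha G/(k\xi)$ and $G\geq1$, this yields $(m/G)^{q-1}\leq C\xi^{-p}$. Since $(\log(\xi^{-\alpha/k}G))'=-m/(k\xi G)$, it follows that $\xi^{-\alpha/k}G\to c_\infty>0$ as $\xi\to\infty$.

Now fix $x_1=1$ and let $r\to0$. Then $v\to c_\infty$ and $rv_r=vm/G\to0$. Euler's identity $kx_1v_1+rv_r=\alpha v$ gives $v_1\to z:=\alpha c_\infty/k$. From \eqref{eq:firstintegral} we then obtain
\begin{equation}\label{eq:axis}
\frac{v_r^{q-1}}r\to\frac{z^{p-1}}{kp'}.
\end{equation}
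In particular, $v$ extends to a $C^1$-function across the positive $x_1$-axis, and $\nabla'v=0$ on the axis.

Differentiating Euler's identity, we get at $x_1=1$
\begin{equation}\label{eq:euler}
kv_{1r}=(\alpha-1)v_r-rv_{rr},\qquad v_{11}=\frac{\alpha-k}k\,v_1+\frac{1-\alpha}{k^2}\,rv_r+\frac{r^2}{k^2}\,v_{rr}.
\end{equation}
For $\xi>0$, \eqref{eq:L0} reads $(p-1)v_1^{p-2}v_{11}+(q-1)v_r^{q-2}v_{rr}=(1-\gamma)v_r^{q-1}/r$. We insert \eqref{eq:axis} and \eqref{eq:euler}, and use $(p-1)(k-\alpha)=\gamma/p'$. This gives
$$
\Bigl((q-1)v_r^{q-2}+\frac{p-1}{k^2}\,r^2v_1^{p-2}\Bigr)v_{rr}\to\frac{z^{p-1}}{kp'}>0.
$$
Hence $0<v_{rr}\leq Cv_r/r$ for small $r$. By \eqref{eq:euler}, $v_{11}$ and $v_{1r}$ remain bounded.

Away from the axis, $G$ is smooth up to $\xi_0$, with $G'>0$ and $m>0$. Let $\varrho:=\max\{|x_1|^{1/k},r\}$. By homogeneity and \eqref{est:strict}, we have in $\{v>0,\ r>0\}$
\begin{equation}\label{est:v}
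\begin{aligned}
&c\varrho^{\alpha-k}\leq v_1\leq C\varrho^{\alpha-k},&&0<v_r\leq C\varrho^{\alpha-1},&&\mathcal L_0v\geq c\varrho^{-\gamma-\alpha},\\
&|v_{11}|\leq C\varrho^{\alpha-2k},&&|v_{1r}|\leq C\varrho^{\alpha-k-1},&&v_{rr}\geq-C\varrho^{\alpha-2}.
\end{aligned}
\end{equation}
Finally, we replace $v$ by $a\,v(x_1/b,r)$, where $b:=1/(k|\xi_0|)$ and $(a/b)^p=a^q$. This multiplies $\mathcal L_0v$ by $a^{q-1}$, so \eqref{est:v} persists with other constants. The zero set of $v$ is now $P':=\{x_1\leq-r^k/k\}$.

\step3 The function $v$ is a subsolution for $F$ near the origin. With $w:=(1+|\nabla v|^2)^{1/2}$ we have
\begin{align*}
\divv\partial F(\nabla v)-\mathcal L_0v={}&w^{p-2}\biggl[\Bigl(1+(p-2)\frac{v_1^2}{w^2}\Bigr)v_{11}+2(p-2)\frac{v_1v_r}{w^2}\,v_{1r}\\
&\qquad+\Bigl(1+(p-2)\frac{v_r^2}{w^2}\Bigr)v_{rr}+\frac{n-2}r\,v_r\biggr]-(p-1)v_1^{p-2}v_{11}.
\end{align*}
As $\varrho\to0$, \eqref{est:v} gives $w/v_1\to1$ and $v_r/v_1\leq C\varrho^\beta$. The coefficient of $v_{rr}$ is positive. Hence the right-hand side is bounded below by
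$$
-C\varrho^{(\alpha-k)(p-2)}\bigl(o(1)\varrho^{\alpha-2k}+\varrho^{\alpha-2}\bigr)=-o(1)\varrho^{-\gamma-\alpha}.
$$
By \eqref{est:v}, there is $\varrho_0>0$ such that
\begin{equation}\label{eq:subsol}
\divv\partial F(\nabla v)\geq0\qquad\mbox{in $D:=\{v>0,\ \varrho<\varrho_0\}$,}
\end{equation}
at first for $r>0$. The field $\partial F(\nabla v)$ is continuous in $D$, and its last $n-1$ components vanish on the axis. A cut-off in $r$ then shows that \eqref{eq:subsol} holds in the sense of distributions in all of $D$.

\step4 Comparison. We translate the coordinates so that the point $e_1$ becomes the origin. The boundary datum is the restriction of the convex function $g:=M(|x_1+1|^k+r^k-1)$. Comparison with affine functions gives $u\geq g$ in $\Omega$.

The convex body $E:=\{g\leq0\}$ is contained in $P'$, because $(1-r^k)^{1/k}\leq1-r^k/k$. Hence $D\subset\Omega$ if $\varrho_0$ is small. Outside $E$ we have $g\geq cM\dist(\cdot,E)$. The function $v$ is continuous, and it is locally Lipschitz away from the origin. So $v\leq C\dist(\cdot,P')\leq C\dist(\cdot,E)$ on $\partial D$. For large $M$ it follows that $v\leq g$ on $\partial D$.

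For $\e'>0$, the function $\varphi:=(v-u-\e')_+$ thus has compact support in $D$. Minimality of $u$ and \eqref{eq:subsol} give
$$
\int_{\{\varphi>0\}}F(\nabla u)-F(\nabla v)-\partial F(\nabla v)\cdot(\nabla u-\nabla v)\,dx\leq\int_D\partial F(\nabla v)\cdot\nabla\varphi\,dx\leq0.
$$
By strict convexity, $\varphi=0$. Therefore $u\geq v$ in $D$. Since $v_r>0$, we have $v\geq cx_1^{\alpha/k}$ for $x_1>0$, which is the asserted lower bound. As $\alpha/k<1$ and $u$ has trace zero on $\partial E$, the function $u$ is not Lipschitz.
\end{proof}

\end{document}
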